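# Minimising Nondeterminism in Min-Plus Models up to a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much nondeterminism a min-plus weighted automaton (WFA) with non-negative weights needs when its values may change by a constant factor. We show that in this setting both ambiguity and the number of registers can be minimised.

Given a WFA, we compute a constant-factor approximation of least ambiguity: the least $k$ if finite ambiguity is attainable, and the least degree if polynomial ambiguity is. The proof characterises the necessary ambiguity by sets of conflicting runs. We also compute the least number of registers of an approximating Cost Register Automaton (CRA), although exact register minimisation is undecidable. The register result extends to copyless CRAs and to max-plus automata.

## 1 Introduction

A min-plus Weighted Finite Automaton (WFA) maps a word to the weight of its cheapest accepting run. With non-negative weights it describes the optimal use of a resource such as time or energy. These automata are used in speech processing [20], and they underlie the theory of limitedness [15, 10].

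Nondeterminism gives WFAs their expressive power, and it also makes their equivalence undecidable [18]. One therefore asks how much of it a given function needs. Whether it can be removed altogether was decided for finitely ambiguous WFAs [17], then for polynomially ambiguous ones [16], and recently for all WFAs [2, 3].

When nondeterminism cannot be removed, there are two standard ways to measure it. The *ambiguity* of a WFA counts its accepting runs on a word. The number of *registers* of an equivalent Cost Register Automaton (CRA) [6] counts the values kept while reading the word. Almagor, Arbel and Sheinvald [1] prove that equivalence to an unambiguous WFA is decidable. They also prove that register minimisation is undecidable, although it is coNP-complete over one letter [5]. They ask about the higher levels of ambiguity (2-ambiguous, finitely ambiguous, polynomially ambiguous), note that no criterion on runs is known even for the first, and propose to study copyless CRAs.

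For comparing automata, a standard response to undecidability is to allow a constant factor. Deciding whether $f\le c\cdot g+c$ for some $c$ is possible for min-plus automata [10, 11] and for max-plus automata [14]. Much less is known about minimisation in this setting. Approximate determinisation is studied in [7, 9], and the construction of [7] terminates under a sufficient condition. The functions that WFAs define up to boundedness are characterised in [12].

In this work, we solve both minimisation problems up to a constant factor, for all WFAs with non-negative weights.

- We compute an approximation of least ambiguity. In particular, we decide whether a WFA has a $k$-ambiguous, a finitely ambiguous or a polynomially ambiguous approximation, and we find the least $k$ or the least degree.
- We compute an approximating CRA with the fewest registers. For each $k$, we also decide whether there is a copyless approximation with $k$ registers, and whether there is one that is a minimum of $k$ deterministic WFAs.

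The first result comes with a strong form of optimality. From a WFA $\mathcal A$ we construct approximations $\mathcal A_0,\mathcal A_1,\ldots$ such that, for every other approximation $\mathcal B$, all but finitely many $\mathcal A_N$ have no more accepting runs than $\mathcal B$ *on any word*.

We use three known tools: Simon's factorisation forests [21], the ambiguity criteria of Weber and Seidl [22], and the decidability of cost monadic logic [10, 13]. Our starting point is a run-by-run version of the affine domination theorem of Colcombet and Daviaud [11]. The idea of reducing the existence of a small device to a boundedness game comes from work on star height [13, 8].

**Paper Organisation and Contributions.** Section 2 gives the definitions. In Section 3 we characterise constant-factor comparison by a local condition on runs. In Section 4 we introduce conflicts between runs and show that they determine the necessary ambiguity. In Section 5 we compute this ambiguity, which is our first main result. Section 6 contains the second, on registers, and Section 7 discusses what remains open. An encoding argument and the max-plus case appear in the appendix.

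## 2 Preliminaries

We write $[k]=\{1,\ldots,k\}$ and $\mathbb N_\infty=\mathbb N\cup\{\infty\}$. An *interval* of a word $w$ is a set $I$ of consecutive positions, and $w[I]$ is the corresponding infix.

**Weighted Automata.** A WFA is a tuple $\mathcal A=\langle Q,\Sigma,Q_0,\Delta,F\rangle$ with initial states $Q_0$, accepting states $F$ and transitions $\Delta\subseteq Q\times\Sigma\times\mathbb N\times Q$. For all $p,\sigma,q$ there is at most one transition $(p,\sigma,c,q)$. We omit initial and final weights, since they change values by a bounded amount. Throughout, $n=|Q|$.

**Runs.** A *run* on $w$ is a path labelled $w$, and its *weight* is the sum of the weights of its transitions. It is *accepting* if it leads from $Q_0$ to $F$. The value $\mathcal A(w)$ is the least weight of an accepting run on $w$, or $\infty$ if there is none. A run *pays* at a position if its transition there has positive weight. To *reroute* a run on an interval is to replace that part by another run with the same end states.

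Let $M_u(p,q)\in\mathbb N_\infty$ be the least weight of a run from $p$ to $q$ on $u$. The *$K$-truncation* of $M_u$ replaces all entries above $K$ by $\infty$. Since weights are non-negative, mapping $u$ to this truncation is a morphism into a finite monoid.

**Approximation.** We write $\mathcal B\preceq\mathcal A$ if there is $c\ge1$ such that $\mathcal B(w)\le c\cdot\mathcal A(w)+c$ for all $w$. We say that $\mathcal B$ *approximates* $\mathcal A$, written $\mathcal B\approx\mathcal A$, if $\mathcal B\preceq\mathcal A$ and $\mathcal A\preceq\mathcal B$. This is an equivalence relation.

A WFA is *normalised* if its weights are in $\{0,1\}$. Replacing every positive weight by $1$ gives a normalised approximation with the same runs. We therefore assume that the input $\mathcal A$ is normalised.

**Ambiguity.** Let $\mathrm{amb}_{\mathcal A}(w)$ be the number of accepting runs on $w$. By [22], its maximum over words of length at most $m$ is either bounded, or $\Theta(m^d)$ for an integer $d\ge1$, or $2^{\Theta(m)}$. Accordingly, the *ambiguity class* of $\mathcal A$ is the least bound $k$, or $m^d$, or $\exp$. The class of a given automaton is computable, and the classes are well ordered:
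$$0<1<2<\cdots<m<m^2<\cdots<\exp .$$

**Problem 1 (Approximate Ambiguity Minimisation).** Given a WFA $\mathcal A$, find an approximation of $\mathcal A$ whose ambiguity class is least.

**Cost Register Automata.** As in [1], a *$k$-CRA* is a deterministic finite control with an update matrix $\mathtt{upd}(q,\sigma)\in\mathbb N_\infty^{k\times k}$ for each state and letter, and an output set $\mathtt{fin}(q)\subseteq[k]$ for each state. The registers start at $0$. An update $U$ sets register $j$ to $\min_i(r_i+U(i,j))$. The value of a word is the minimum of the output registers of the state it reaches.

We view a $k$-CRA as a WFA whose states are pairs of a control state and a register. Conversely, every WFA is equivalent to an $n$-CRA [6, 1].

A *discipline* is a set $D\subseteq\{0,1,\infty\}^{k\times k}$. A CRA *obeys* $D$ if all its updates belong to $D$ after normalisation. The following restrictions are disciplines.

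- Allowing all matrices gives the CRAs with $k$ registers.
- Allowing at most one finite entry per row gives the copyless CRAs with $k$ registers.
- Adding a register that always holds $0$, and exempting its row from that restriction, gives copyless linear CRAs with resets [4].
- Allowing only diagonal matrices gives the minima of $k$ deterministic WFAs.

**Problem 2 (Approximate Register Minimisation).** Given a WFA $\mathcal A$ and a discipline $D$, decide whether some CRA that obeys $D$ approximates $\mathcal A$.

**Cost Monadic Logic.** A *cost formula* $\varphi(N)$ is a sentence of monadic second-order logic (MSO) that may also use atoms $|X|\le N$, under an even number of negations. For each fixed $N$ it is an ordinary MSO sentence.

**Theorem 1 ([10] for words, [13] for trees).** Given a cost formula $\varphi(N)$, it is decidable whether there is $N$ such that every finite word satisfies $\varphi(N)$. The same holds for finite ranked trees.

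## 3 A Characterisation of Approximation

The relation $\mathcal B\preceq\mathcal A$ compares total weights. We show that it can always be witnessed locally: $\mathcal B$ can imitate each run of $\mathcal A$ so that it pays little wherever that run pays nothing.

**Definition 2 (Following).** Let $\rho$ and $\pi$ be runs on the same word, possibly of different normalised WFAs. We say that $\pi$ *$N$-follows* $\rho$ if $\pi$ has weight at most $N$ on every interval on which $\rho$ has weight $0$.

Following is expressible in a cost formula. It says that $|X|\le N$ for every nonempty set $X$ of positions such that $\pi$ pays everywhere in $X$ and $\rho$ pays nowhere in $[\min X,\max X]$.

**Theorem 3.** Let $\mathcal A$ and $\mathcal B$ be normalised WFAs. Then $\mathcal B\preceq\mathcal A$ if and only if there is $N$ such that every accepting run of $\mathcal A$ is $N$-followed by an accepting run of $\mathcal B$.

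### 3.1 Following $\implies\mathcal B\preceq\mathcal A$

Suppose that $\pi$ $N$-follows $\rho$, and that $\rho$ has weight at most $t$ on an interval $I$. Removing the positions where $\rho$ pays splits $I$ into at most $t+1$ intervals. Hence
$$\text{the weight of $\pi$ on $I$ is at most } t+(t+1)N<(N+1)(t+1).\tag{1}$$
Applying this to the whole word and a minimal accepting run $\rho$ gives $\mathcal B\preceq\mathcal A$, with $c=N+1$.

### 3.2 $\mathcal B\preceq\mathcal A\implies$ Following

Intuitively, we replace each infix on which $\rho$ pays nothing by one that is still free for $\rho$, but on which every expensive option of $\mathcal B$ is prohibitively expensive.

Let $S$ be the states of $\mathcal B$, let $M^{\mathcal B}_u$ be its matrices, and assume $\mathcal B\le c\cdot\mathcal A+c$. For $p,q\in Q$, let $Z_{p,q}$ be the set of words on which $\mathcal A$ has a run of weight $0$ from $p$ to $q$. Call $E\subseteq S\times S$ *unbounded for $(p,q)$* if for every $i$ there is $u\in Z_{p,q}$ with $M^{\mathcal B}_u(s,t)>i$ for all $(s,t)\in E$.

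If $E$ is not unbounded for $(p,q)$, this condition fails for all large $i$. There are finitely many triples $(p,q,E)$, so we can choose $N$ at which it fails for all such triples. Consequently, for every $u\in Z_{p,q}$, the set
$$E(u)=\{(s,t)\mid M^{\mathcal B}_u(s,t)>N\}$$
is unbounded for $(p,q)$.

Consider an accepting run $\rho$ of $\mathcal A$ on $w$. Write $w=u_0\sigma_1u_1\cdots\sigma_\ell u_\ell$, where $\rho$ pays exactly at the letters $\sigma_j$. Suppose that $\rho$ reads $u_j$ from $p_j$ to $q_j$. Choose $u_j'\in Z_{p_j,q_j}$ such that all entries of $M^{\mathcal B}_{u_j'}$ in $E(u_j)$ exceed $c\ell+c$.

The word $w'=u_0'\sigma_1u_1'\cdots\sigma_\ell u'_\ell$ has $\mathcal A(w')\le\ell$. So $\mathcal B$ has an accepting run on $w'$ of weight at most $c\ell+c$. This run reads each $u_j'$ between a pair of states outside $E(u_j)$. We can therefore replace that part by a run on $u_j$ of weight at most $N$. The result is an accepting run of $\mathcal B$ on $w$ that $N$-follows $\rho$. ∎

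The argument works with any function of $\ell$ in place of $c\ell+c$, and so it recovers the affine domination theorem of [11].

## 4 Conflicts and Ambiguity

We now identify what forces an approximation to have many runs. One run of an approximation can stand in for two runs of $\mathcal A$ only if $\mathcal A$ itself has a run that follows both.

**Definition 4 (Conflict).** Two accepting runs of $\mathcal A$ on $w$ are in *$N$-conflict* if no accepting run of $\mathcal A$ on $w$ $N$-follows both. We denote by $\mathrm{cf}_N(w)$ the largest size of a set of accepting runs on $w$ that are pairwise in $N$-conflict.

A run is never in conflict with itself, and $\mathrm{cf}_N(w)$ is non-increasing in $N$.

**Example 5.** Consider the WFA for $\min\{\#_{a_1}(w),\ldots,\#_{a_k}(w)\}$, whose $i$-th run pays on the letter $a_i$. On $a_1^{N+1}\cdots a_k^{N+1}$ its $k$ runs are pairwise in $N$-conflict. Indeed, every run pays $N+1$ on one block, and of any two distinct runs at least one pays nothing on that block.

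The same argument applies to the WFA that guesses a block of $a^{i_1}b\cdots a^{i_r}b$ and pays its length, and it gives linearly many conflicting runs. Summing this function over $d$ separated segments gives $\Theta(m^d)$ conflicting runs. Summing it over arbitrarily many segments gives exponentially many.

In contrast, $\min\{\#_a(w),\#_b(w)\}+|w|$ has no equivalent unambiguous WFA (see [17]). The two runs of its natural WFA pay everywhere, so they are not in conflict, and the function is approximated by $|w|$.

A *projection* from a WFA $\mathcal C$ to $\mathcal A$ is a map on states that preserves initial states, accepting states and transitions with their letters. It need not preserve weights.

**Theorem 6.** Let $\mathcal A$ be a normalised WFA.

1. For every $\mathcal B\approx\mathcal A$ there is $N$ such that $\mathrm{cf}_N(w)\le\mathrm{amb}_{\mathcal B}(w)$ for all $w$.
2. For every $N$ we can construct $\mathcal A_N\approx\mathcal A$ and a projection to $\mathcal A$ that maps distinct accepting runs on the same word to runs in $N$-conflict. In particular, $\mathrm{amb}_{\mathcal A_N}(w)\le\mathrm{cf}_N(w)$ for all $w$.

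Together, the two items give the optimality promised in the introduction, and a criterion for $k$-ambiguity.

**Corollary 7.** For every $\mathcal B\approx\mathcal A$ and all large $N$, we have $\mathrm{amb}_{\mathcal A_N}(w)\le\mathrm{amb}_{\mathcal B}(w)$ for all $w$. Moreover, $\mathcal A$ has a $k$-ambiguous approximation if and only if, for some $N$, no word has $k+1$ accepting runs that are pairwise in $N$-conflict.

### 4.1 Many Conflicts $\implies$ High Ambiguity

We may normalise $\mathcal B$. Let $N_1$ and $N_2$ be given by Theorem 3 for $\mathcal B\preceq\mathcal A$ and $\mathcal A\preceq\mathcal B$, respectively, and let $N=(N_1+1)(N_2+1)$. Assign to each accepting run of $\mathcal A$ an accepting run of $\mathcal B$ that $N_1$-follows it.

Suppose that $\rho$ and $\rho'$ are assigned the same run $\pi$. Some accepting run $\tau$ of $\mathcal A$ $N_2$-follows $\pi$. By (1), $\tau$ $N$-follows both $\rho$ and $\rho'$. Thus runs in $N$-conflict are assigned distinct runs of $\mathcal B$, which proves Item 1.

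### 4.2 Few Conflicts $\implies$ Low Ambiguity

We would like $\mathcal A_N$ to keep only the runs that cannot be improved. However, $N$-following is not transitive, and along a chain of improvements the constant may grow without bound.

We therefore replace following by set inclusion. We fix a tree of intervals of bounded height, describe a run by the set of nodes in which it is allowed to be expensive, and keep the minimal sets. The meaning of "expensive" is chosen separately at each node, so that following a cheap run never forces an expensive one.

We need a lemma that prevents small weights from accumulating.

**Lemma 8.** Let $u_1,\ldots,u_r$ be words whose matrices have the same $K$-truncation $e$, and assume that $e$ is idempotent. If a run on $u_1\cdots u_r$ has weight at most $K$ on each $u_i$, then it can be rerouted to have total weight at most $nK$.

*Proof.* Let $p_0,\ldots,p_r$ be the states of the run at the boundaries of the $u_i$. Each entry $e(p_{i-1},p_i)$ is finite. Removing the cycles from $p_1,\ldots,p_r$ leaves a sequence from $p_0$ to $p_r$ with $\ell$ steps, where $1\le\ell\le\min\{r,n\}$, and each step has a finite entry in $e$.

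Split $u_1,\ldots,u_r$ into $\ell$ nonempty consecutive groups. By idempotency, each group has truncated matrix $e$. So the $i$-th step can be made on the $i$-th group with weight at most $K$. ∎

**Thresholds.** Fix $N$. Let $t_0=0$, $t_{i+1}=(N+1)(t_i+1)$ and $K=t_{n^2+1}$. The matrix $M_u$ has $n^2$ entries, so one of the ranges $(t_i,t_{i+1}]$ with $0\le i\le n^2$ contains no entry. Let $\theta(u)=t_i$ for the least such $i$. Then $\theta(u)\le K$, it depends only on the $K$-truncation of $M_u$, and
$$M_u(p,q)\le(N+1)(\theta(u)+1)\quad\implies\quad M_u(p,q)\le\theta(u).\tag{2}$$

**Factorisation trees.** A *factorisation tree* of a nonempty word $w$ is a tree whose nodes are intervals. The root is the whole word, the leaves are the single positions, and the children of an inner node partition it into at least two intervals. If there are three or more children, their matrices must all have the same idempotent $K$-truncation.

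By Simon's theorem [21, 19], every nonempty word has such a tree of height at most $H$, where $H$ is three times the size of the monoid of truncated matrices. We fix one such tree for each word, and write $\theta(x)$ for $\theta(w[x])$.

**Selections.** A *selection* is a set $T$ of nodes that is closed under ancestors. Its *frontier* consists of the nodes outside $T$ whose parent is in $T$, or of the root alone if $T=\emptyset$. The frontier nodes and the leaves that belong to $T$ partition the word.

A *witness* for $T$ is an accepting run that has weight at most $\theta(x)$ on every frontier node $x$. We call $T$ *feasible* if it has a witness, and *minimal* if it is feasible and no selection strictly contained in it is feasible.

**Lemma 9.** If $\mathcal A(w)<\infty$, then some minimal selection $T$ has $|T|\le(H+1)\mathcal A(w)$. Conversely, every feasible selection $T$ satisfies $\mathcal A(w)\le(4nK+1)(|T|+1)$.

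*Proof.* Let $\rho$ be an accepting run of weight $\mathcal A(w)$. The nodes in which $\rho$ pays form a selection with witness $\rho$. It has at most $(H+1)\mathcal A(w)$ nodes, and it contains a minimal selection.

For the converse, divide the frontier of $T$ into maximal groups of consecutive siblings. A node of $T$ with $j$ children in $T$ gives rise to at most $j+1$ groups, so there are at most $2|T|+1$ groups in total.

Take a witness for $T$. On a group of at most two nodes it has weight at most $2K$. On a larger group, Lemma 8 reroutes it to weight at most $nK$. On the leaves that belong to $T$ it has weight at most $|T|$. Hence $\mathcal A(w)\le|T|+2nK(2|T|+1)$. ∎

The next lemma is the reason for our choice of thresholds.

**Lemma 10.** If $\rho_1$ and $\rho_2$ are witnesses for distinct minimal selections $T_1$ and $T_2$, then they are in $N$-conflict.

*Proof.* Assume that an accepting run $\tau$ $N$-follows both, and let $T=T_1\cap T_2$. Consider a frontier node $x$ of $T$. It lies outside $T_i$ for some $i$, and its parent, if it has one, lies in $T_i$. So $x$ is a frontier node of $T_i$, and $\rho_i$ has weight at most $\theta(x)$ on $x$.

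By (1), $\tau$ has weight less than $(N+1)(\theta(x)+1)$ on $x$. By (2), we can reroute $\tau$ on $x$ to weight at most $\theta(x)$.

The frontier nodes are disjoint, so we can do this on all of them and obtain a witness for $T$. Minimality gives $T_1=T=T_2$, a contradiction. ∎

**The automaton $\mathcal A_N$.** On a nonempty word, $\mathcal A_N$ guesses the fixed tree, a minimal selection $T$ and a fixed witness for $T$. At each position it pays the number of nodes of $T$ that start there.

Since the height is bounded, all of this can be written in a finite annotation of the word and verified by a finite automaton. Appendix A gives the details. The resulting WFA has exactly one accepting run for each minimal selection $T$. This run has weight $|T|$, and it projects to a witness for $T$.

Lemma 9 gives $\mathcal A_N\approx\mathcal A$, and Lemma 10 gives the rest of Item 2. This proves Theorem 6. ∎

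## 5 Computing the Least Ambiguity

By Corollary 7, the automata $\mathcal A_N$ eventually reach the least ambiguity class. It remains to recognise when they have reached it. We do this by asking which sources of ambiguity persist for every $N$.

**Theorem 11.** Given a WFA $\mathcal A$, we can compute the least ambiguity class of an approximation of $\mathcal A$, and an approximation in that class.

### 5.1 Patterns of Ambiguity

We present the criteria of Weber and Seidl as small unweighted automata, called *patterns*.

- For $d\ge1$, the pattern $\mathcal P_d$ has letters $a_0,b_1,a_1,\ldots,b_d,a_d$, initial state $q_0$ and accepting state $p_{d+1}$. On $a_j$ it has the transition $q_j\to p_{j+1}$. On $b_j$ it has the transitions $p_j\to p_j$, $p_j\to q_j$ and $q_j\to q_j$. Its class is $m^d$.
- The pattern $\mathcal P_\infty$ reads $a_0$, then repeatedly takes one of two distinct loops labelled $b_1$, and then reads $a_1$. Its class is $\exp$.

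A *realisation* of a pattern $\mathcal P$ in a WFA assigns a word $h(x)$ to each letter $x$ of $\mathcal P$, and a state $h(p)$ to each state $p$, preserving initial and accepting states. It also assigns to each transition $t=(p,x,q)$ a run $\rho_t$ from $h(p)$ to $h(q)$ on $h(x)$.

By concatenation, an accepting run of $\mathcal P$ on $z$ has an *image*, which is an accepting run on $h(z)$. The realisation is *injective* if distinct accepting runs on the same word have distinct images.

**Theorem 12 (Weber and Seidl [22]).** If the ambiguity class of a WFA is at least that of a pattern $\mathcal P$, then $\mathcal P$ has an injective realisation in it.

These are the criteria $\mathrm{IDA}_d$ and EDA of [22]; the latter implies the former for every $d$.

A realisation in $\mathcal A$ is *$N$-separating* if distinct accepting runs on the same word have images in $N$-conflict. A pattern is *unavoidable* if it has an $N$-separating realisation in $\mathcal A$ for every $N$.

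**Proposition 13.** A pattern $\mathcal P$ is unavoidable if and only if every approximation of $\mathcal A$ has class at least that of $\mathcal P$.

*Proof.* Assume that $\mathcal P$ is unavoidable and $\mathcal B\approx\mathcal A$. Take $N$ from Theorem 6(1), and an $N$-separating realisation. For every $z$ we have
$$\mathrm{amb}_{\mathcal B}(h(z))\ge\mathrm{cf}_N(h(z))\ge\mathrm{amb}_{\mathcal P}(z).$$
Since $|h(z)|=O(|z|)$, the class of $\mathcal B$ is at least that of $\mathcal P$.

Conversely, if every approximation has at least this class, then $\mathcal P$ has an injective realisation in every $\mathcal A_N$. By Theorem 6(2), its projection to $\mathcal A$ is $N$-separating. ∎

### 5.2 Deciding Unavoidability

Being $N$-separating is a property of infinitely many words $h(z)$. To apply Theorem 1, we replace it by a property of the finitely many words $h(x)$.

Fix a realisation in $\mathcal A$. For transitions $t,t'$ of $\mathcal P$ on the same letter $x$, possibly equal, let
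$$G_N(t,t')=\{(p,q)\mid\text{some run from $p$ to $q$ on $h(x)$ $N$-follows both }\rho_t\text{ and }\rho_{t'}\}.$$

Consider any family $G$ of relations $G(t,t')\subseteq Q\times Q$. We call $G$ *blocking* if, whenever $t_1\cdots t_r$ and $t'_1\cdots t'_r$ are distinct accepting runs of $\mathcal P$ on the same word, the composition $G(t_1,t_1')\cdots G(t_r,t_r')$ contains no pair of $Q_0\times F$.

There are finitely many families, and shrinking the relations of a blocking family keeps it blocking. Whether a family is blocking is a reachability question in a finite graph. A vertex of this graph holds two states of $\mathcal P$, a state of $\mathcal A$, and a bit recording whether the two runs have differed.

**Lemma 14.** A pattern is unavoidable if and only if, for every $N$, it has a realisation for which $G_N$ is blocking.

*Proof.* We call the infix $h(x)$ that corresponds to one letter of $z$ a *block* of $h(z)$. A run that $N$-follows two images also does so within each block. Hence a realisation for which $G_N$ is blocking is $N$-separating.

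For the other direction, fix $N$. Let $\ell$ be the number of letters of $\mathcal P$, let $N'=(\ell+2)nN$, and take an $N'$-separating realisation.

We first make the words $h(b_j)$ idempotent. Choose $r\ge1$ such that every $M_{h(b_j)^r}$ has an idempotent $N$-truncation, and replace $h(b_j)$ by $h(b_j)^r$. Repeat the run of each loop $r$ times. Extend the run of $p_j\to q_j$ by $r-1$ repetitions of the original loop at $q_j$. The new images of distinct runs are old images of distinct runs, so the realisation is still $N'$-separating.

Assume that $G_N$ is not blocking. Then there are images $\rho,\rho'$ of distinct runs on a word $z$, and an accepting run $\tau$ on $h(z)$ that $N$-follows both within each block.

Call a block *quiet* if at least one of $\rho,\rho'$ pays nothing in it. On each quiet block, $\tau$ has weight at most $N$. A *stretch* is a maximal sequence of consecutive quiet blocks with the same letter. We reroute $\tau$ to weight at most $nN$ on every stretch. For a letter $b_j$ this is possible by Lemma 8, and for a letter $a_j$ the stretch is a single block.

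Now let $I$ be an interval on which $\rho$ pays nothing, or one on which $\rho'$ pays nothing. The blocks contained in $I$ are quiet. Equal letters are consecutive in $z$, so these blocks lie in at most $\ell$ stretches and contribute at most $\ell nN$ to the weight of $\tau$.

At most two other blocks meet $I$. Such a block contributes at most $nN$ if it lies in a stretch. Otherwise $\tau$ was not changed on it, and it contributes at most $N$ within $I$. Thus $\tau$ $N'$-follows both $\rho$ and $\rho'$, which is a contradiction. ∎

**Proposition 15.** It is decidable whether a pattern is unavoidable.

*Proof.* Encode a realisation as a single word. It lists the words $h(x)$ between separators, and has one extra track for each run $\rho_t$. The valid encodings form a regular language. Let $\varphi(N)$ say:

> If the word is a valid encoding, then for every blocking family $G$ there are $t,t'$ and a pair $(p,q)\notin G(t,t')$ with $(p,q)\in G_N(t,t')$.

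The quantifiers over $G,t,t',p,q$ are finite conjunctions and disjunctions. Membership in $G_N(t,t')$ asserts the existence of a run that follows two given runs. So $\varphi(N)$ is a cost formula.

On a valid encoding, $\varphi(N)$ holds exactly when $G_N$ is not blocking. By Lemma 14, the pattern is avoidable exactly when some $N$ makes $\varphi(N)$ true on all words. This is decidable by Theorem 1. ∎

### 5.3 The Algorithm

*Proof of Theorem 11.* We first test $\mathcal P_\infty$. If it is unavoidable, the least class is $\exp$ by Proposition 13.

Otherwise the least class is below $\exp$, so some $\mathcal P_{d+1}$ with $d\ge0$ is avoidable. We find the least such $d$. If $d\ge1$, the least class is $m^d$.

If $d=0$, the least class is finite. For $k=0,1,2,\ldots$ we apply Theorem 1 to the cost formula "among any $k+1$ accepting runs, some two are $N$-followed by a common accepting run". By Corollary 7, the first $k$ for which some $N$ works on all words is the least class.

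Finally, we construct $\mathcal A_0,\mathcal A_1,\ldots$ until one of them has the computed class. This terminates by Corollary 7, and Lemma 9 gives an explicit approximation factor. ∎

## 6 Minimising Registers in Cost Register Automata

Exact register minimisation is undecidable, also with non-negative weights [1]. Allowing a constant factor changes two things. There are only finitely many updates to choose from, and by Theorem 3 the correctness of a CRA becomes a boundedness property. The search for a CRA then becomes a game.

**Theorem 16.** Given a WFA $\mathcal A$ and a discipline $D$, we can decide whether some CRA that obeys $D$ approximates $\mathcal A$, and construct one if so.

*Proof.* Let $D$ consist of $k\times k$ matrices. An *action* is a pair $(U,O)$ with $U\in D$ and $O\subseteq[k]$. A *play* is a nonempty sequence $(\sigma_1,U_1,O_1)\cdots(\sigma_r,U_r,O_r)$ of letters with actions.

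A *thread* of this play is a sequence of registers $j_0,\ldots,j_r$ such that $j_r\in O_r$ and every $U_i(j_{i-1},j_i)$ is finite. We regard it as a run on $\sigma_1\cdots\sigma_r$, with these entries as weights. The play is *$N$-faithful* if

- every accepting run of $\mathcal A$ on $\sigma_1\cdots\sigma_r$ is $N$-followed by a thread, and
- every thread is $N$-followed by an accepting run of $\mathcal A$.

This property is expressed by a cost formula.

A *strategy* maps nonempty words to actions. It turns each nonempty word into a play, by labelling each position with the action of the prefix that ends there. We claim that the following are equivalent.

1. Some CRA that obeys $D$ approximates $\mathcal A$.
2. For some $N$, there is a strategy all of whose plays are $N$-faithful.

Assume (1), and normalise the CRA. It defines a strategy, which plays the update just made and the current output set. The threads are exactly the accepting runs of the CRA, viewed as a WFA. Theorem 3, applied in both directions, gives (2).

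Assume (2), and fix $N$. The $N$-faithful plays form a regular language, so we can take a deterministic automaton for them. On this automaton, play the game in which one player chooses a letter and the other answers with an action. The second player must reach an accepting state after every round.

This is a finite safety game and the second player wins it, so she has a positional winning strategy. We use it as the control of a CRA, and store the last output set in the control state. A fresh initial state has output set $[k]$ if $\mathcal A$ accepts the empty word, and $\emptyset$ otherwise. This CRA obeys $D$ and has only $N$-faithful plays. By Theorem 3 it approximates $\mathcal A$.

It remains to decide (2). Consider the finite trees in which each inner node has one child for every letter of $\Sigma$. Let $\varphi(N)$ say that the non-root nodes can be labelled with actions so that the path to each of them spells an $N$-faithful play. This is a cost formula.

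A strategy as in (2) gives such a labelling of every tree. Conversely, if the complete tree of every depth satisfies $\varphi(N)$, then König's lemma gives a strategy as in (2). So (2) holds exactly when some $N$ makes $\varphi(N)$ true on all these trees, which is decidable by Theorem 1.

If the answer is positive, we solve the safety game for $N=0,1,\ldots$ until the second player wins. ∎

Every WFA is an $n$-CRA, so trying $k=1,\ldots,n$ gives the first part of the following corollary. The other parts use the disciplines of Section 2.

**Corollary 17.** Given a WFA, we can compute an approximating CRA with the fewest registers. Given also $k$, we can decide whether it is approximated by a copyless CRA with $k$ registers, with or without resets, and whether it is approximated by a minimum of $k$ deterministic WFAs. In particular, the registers of a copyless linear CRA can be minimised up to a constant factor.

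For exact problems, min-plus and max-plus automata are interchangeable: one negates the weights and adds a constant to each. This transformation does not preserve constant factors, and Theorem 3 needs a different formulation for max-plus automata. We give it in Appendix B, and obtain the following.

**Theorem 18.** Theorem 16 and Corollary 17 also hold for max-plus WFAs and CRAs with non-negative weights.

## 7 Discussion and Future Research

Up to a constant factor, the ambiguity and the number of registers that a min-plus function needs are both computable. An equivalent automaton is in particular an approximation, so the computed values are also lower bounds for the exact problems over non-negative weights.

Our results concern approximation by *some* constant factor. They do not decide the exact ambiguity questions of [1], and the factor we obtain need not be the best one. It is natural to ask whether the best factor for a given number of registers can be computed to any precision, as is possible for the comparison of two WFAs [11]. We have also not analysed the complexity of our procedures.

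Two further questions remain. For copyless CRAs and for minima of deterministic WFAs, we decide each value of $k$, but not whether some $k$ works for an arbitrary input. For max-plus automata we have no analogue of Theorem 6.

## A The Construction of $\mathcal A_N$

We annotate each position of a nonempty word with three pieces of data.

- The numbers of nodes of the tree that start and that end at this position.
- The number of nodes of the selection $T$ that start at this position.
- The states of the witness before and after this position.

All the numbers are at most $H+1$. The first item is a bracket sequence of bounded depth. It determines the tree, and the relations "is a node" and "is a child of" are MSO-definable from it, with intervals given by their endpoints. The nodes that start at one position form a chain, and $T$ is closed under ancestors, so the second item determines $T$.

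The $K$-truncation of the matrix of an interval is MSO-definable, and hence so is its threshold. So is the statement that a run has weight at most a given $t\le K$ on an interval. Therefore MSO can express that the annotation describes a factorisation tree of height at most $H$, a selection and a witness for it. By quantifying over other annotations, it can also express that the selection is minimal.

Order the annotations of a word lexicographically. We take the fixed tree of a word to be the one with the least encoding, and the fixed witness of a selection to be its least witness. Both choices are MSO-definable. We can thus construct a deterministic automaton $\mathcal D$ that accepts, over each nonempty word $w$, exactly one annotation for each minimal selection.

A state of $\mathcal A_N$ consists of a state of $\mathcal D$, a state of $\mathcal A$ and the last annotation. The initial states combine the initial state of $\mathcal D$ with a state of $Q_0$ and a blank annotation.

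On the letter $\sigma$, the automaton guesses an annotation whose witness states form a $\sigma$-transition of $\mathcal A$ from the current state. It updates all three components, and its weight is the second item of the annotation. A non-initial state is accepting if both its $\mathcal D$-state and its $\mathcal A$-state are accepting. If $Q_0\cap F\neq\emptyset$, we also make exactly one initial state over $Q_0\cap F$ accepting, to handle the empty word.

The accepting runs on a nonempty word are now in bijection with its accepted annotations. The run for $T$ has weight $|T|$. The map to the second component is a projection, and it sends this run to the fixed witness for $T$.

## B Max-Plus Automata

In a max-plus WFA, $\mathcal A(w)$ is the largest weight of an accepting run, or $-\infty$ if there is none. CRAs, disciplines, normalisation and $\preceq$ are defined as before, with $\max$ and $-\infty$ in place of $\min$ and $\infty$.

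A single run may no longer suffice to account for another. For example, $|w|\le2\max\{\#_a(w),\#_b(w)\}$ over $\{a,b\}$, but this needs both runs of the right-hand side.

Let $\mathcal A$ and $\mathcal B$ be normalised. An accepting run $\pi$ of $\mathcal B$ on $w$ is *$N$-covered* if there are accepting runs $\rho_1,\ldots,\rho_r$ of $\mathcal A$ on $w$, with $1\le r\le N$, such that $\pi$ has weight at most $N$ on every interval in which no $\rho_i$ pays.

**Lemma 19.** We have $\mathcal B\preceq\mathcal A$ if and only if there is $N$ such that every accepting run of $\mathcal B$ is $N$-covered.

*Proof.* If $\pi$ is $N$-covered, the runs $\rho_i$ pay at no more than $N\cdot\mathcal A(w)$ positions in total. As in (1), the weight of $\pi$ is less than $(N+1)(N\cdot\mathcal A(w)+1)$. This proves one direction.

Assume now that $\mathcal B\le c\cdot\mathcal A+c$. Let $\mu(u)(p,q)\in\{-\infty,0,1\}$ be the largest weight of a run of $\mathcal A$ from $p$ to $q$ on $u$, capped at $1$. This is a morphism into a finite monoid.

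*Step 1: finding cycles.* By Ramsey's theorem there is $R$ with the following property. Every run of $\mathcal B$ of weight $R$ contains a cycle of positive weight on a word $v$ such that $\mu(v)$ is idempotent. To see this, cut the run just before each payment, colour each pair of cuts by their two states and the $\mu$-value between them, and take a monochromatic triangle.

Let $\pi$ be an accepting run of $\mathcal B$ on $w$. Split it into pieces of weight $R$, followed by a remainder of smaller weight, and choose such a cycle in each piece. This gives $w=u_0v_1u_1\cdots v_\ell u_\ell$.

On an interval that contains no complete $v_j$, the run $\pi$ has weight at most $2R$. So it suffices to find boundedly many accepting runs of $\mathcal A$ such that, for each $j$, one of them pays in $v_j$. If $\ell=0$, any accepting run will do, and one exists since $\mathcal B\preceq\mathcal A$.

*Step 2: a fractional cover.* There are finitely many states of $\mathcal B$ and finitely many values of $\mu$. So there is $L$, independent of $\pi$, such that each $v_j$ can be replaced by a word $v_j'$ of length at most $L$ that has the same $\mu$-value and labels a positive cycle at the same state. Let $\delta=1/(cL)$.

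Fix positive integers $y_1,\ldots,y_\ell$ with sum $Y$. For $t\ge1$, replace each $v_j$ by $(v_j')^{ty_j}$. The resulting word has value at least $tY$ in $\mathcal B$, so $\mathcal A$ has an accepting run on it of weight at least $tY/c-1$. If $J$ is the set of indices $j$ such that this run pays in the $j$-th power, then
$$tY/c-1\le|w|+Lt\sum_{j\in J}y_j .$$
Some $J$ occurs for infinitely many $t$, and it satisfies $\sum_{j\in J}y_j\ge\delta Y$. By idempotency, the $j$-th power has the same $\mu$-value as $v_j$. Hence $\mathcal A$ has an accepting run on $w$ itself that pays in $v_j$ for all $j\in J$.

By scaling and continuity, such a run exists for every probability vector $(y_j)$. The minimax theorem then gives a probability distribution on the accepting runs on $w$ under which, for every $j$, the probability of paying in $v_j$ is at least $\delta$.

*Step 3: rounding.* Form a layered graph with a copy of $Q$ at each boundary of the factorisation of $w$. For each factor, put an edge from $p$ to $q$ if $\mathcal A$ has a run from $p$ to $q$ on it. Call an edge for $v_j$ *paying* if $\mu(v_j)(p,q)=1$.

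The distribution gives a unit flow from $Q_0$ to $F$ that sends at least $\delta$ through the paying edges of each $v_j$. Multiply it by an integer $r>n^2/\delta$ that does not depend on $\pi$. By the integrality theorem for flows, there is an integral flow of value $r$ that differs from the scaled flow by less than $1$ on each edge.

Each $v_j$ has at most $n^2$ edges, so its paying edges still carry positive flow. Decompose the integral flow into $r$ paths, and realise each path by a run that pays on its paying edges. These runs show that $\pi$ is $\max\{r,2R\}$-covered. ∎

*Proof of Theorem 18.* We first express $N$-covering, for $N\ge1$, by a cost formula. The difficulty is that it quantifies over up to $N$ runs.

Choose a set $X$ of positions. For each $i\in X$, mark a transition of weight $1$ that some accepting run of $\mathcal A$ uses at position $i$. For $i<j$ in $X$, put $i\sqsubset j$ if some accepting run uses both marked transitions at these positions. By splicing runs, $\sqsubset$ is a partial order, and each chain lies on a single accepting run.

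By Dilworth's theorem, the marked transitions lie on at most $N$ accepting runs exactly when every antichain has size at most $N$. Thus $\pi$ is $N$-covered if and only if $\mathcal A$ accepts $w$ and there is a marked set $X$ such that

- every antichain $Y\subseteq X$ has $|Y|\le N$, and
- $\pi$ has weight at most $N$ on every interval disjoint from $X$.

This is a cost formula. The same construction applies with the threads of a play in place of the runs of $\mathcal A$.

Now call a play $N$-faithful if every thread is $N$-covered by accepting runs of $\mathcal A$, and every accepting run of $\mathcal A$ is $N$-covered by threads. The proof of Theorem 16 then applies unchanged, with Lemma 19 in place of Theorem 3. ∎
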